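\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem,mathrsfs,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\ab}{\mathbf a}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ls}{\mathscr L}
\newcommand{\FF}[1]{\mathcal F_{33}^{(#1)}}
\DeclareMathOperator{\rev}{rev}

\title[Flow polytopes that are order polytopes]{Flow polytopes that are order polytopes: arbitrary netflows and the complete list of forbidden minors}
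\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{flow polytopes, order polytopes, marked order polytopes, butterfly minors}
\subjclass[2020]{Primary 52B20; Secondary 05C10, 05C83, 06A07.}

\begin{document}

\begin{abstract}
Higashitani and Ohsugi showed that the unit flow polytope of a directed acyclic graph is equivalent to an order polytope exactly when the graph becomes $st$-planar on contracting its idle edges. Under an additional local hypothesis, they also described this property by forbidden butterfly minors. We strengthen both results. First, for an arbitrary integer netflow, we determine when a flow polytope is affinely or unimodularly equivalent to an order polytope or to a marked order polytope. Second, for the unit netflow, we remove the local hypothesis and find all minimal forbidden butterfly minors. Up to reversal, they consist of eight sporadic graphs and three infinite families.
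\end{abstract}

\maketitle

\section{Introduction}
All graphs below are finite and may have parallel edges, and DAG stands for directed acyclic graph. A DAG $G$ and an integer vector $\ab$ indexed by its vertices determine the flow polytope $\Fc(G,\ab)$ of nonnegative flows with netflow $\ab$. We call $G$ a \emph{network} if it has exactly one source $s$ and one sink $t$, and we then write $\Fc(G)$ for the polytope of unit flows from $s$ to $t$. A network is \emph{$st$-planar} if the graph $G^+$ obtained by adding an extra edge $st$ is planar.

Planar duality relates flow polytopes to the order polytopes of Stanley \cite{Sta} and to the marked order polytopes of Ardila--Bliem--Salazar \cite{ABS}. M\'esz\'aros--Morales--Striker \cite[Theorem 3.11]{MMS}, crediting Postnikov, showed that $\Fc(G)$ is unimodularly equivalent to an order polytope when $G$ is $st$-planar. Liu--M\'esz\'aros--St.~Dizier \cite[Theorem 1.2]{LMS} realized the marked order polytopes of suitably embedded planar posets as flow polytopes. Related planar constructions appear in \cite{Ber,RW}.

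The closest earlier work is that of Higashitani--Ohsugi \cite{HO}. An edge is \emph{idle} if its tail has outdegree one or its head has indegree one. Contracting idle edges for as long as possible gives the \emph{complete contraction} $\widetilde G$. By \cite[Theorem 1.1]{HO}, $\Fc(G)$ is affinely equivalent to an order polytope only if $\widetilde G$ is $st$-planar. In \cite[Theorem 1.3]{HO} this is translated into forbidden butterfly minors, but only for graphs satisfying a ``three-good-neighbor condition''. Our aim is to remove the restriction on the netflow from the first result and the extra condition from the second.

Call $(G,\ab)$ \emph{tight} if $\Fc(G,\ab)$ has positive dimension and the inequalities $x_e\ge0$ define pairwise distinct facets. Deleting edges, contracting edges and passing to blocks reduces our first question to tight pairs with $G$ $2$-connected (Lemmas~\ref{lem:tight} and \ref{lem:elementary}). Here two vertices joined by at least two edges count as $2$-connected. For a cycle $C$ of the underlying graph, let $\sigma_C$ be the vector with entry $1$ at each source of $C$, entry $-1$ at each sink of $C$, and entry $0$ at every other vertex of $G$.

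\begin{thm}\label{thm:main1}
Let $(G,\ab)$ be tight, with $G$ a $2$-connected DAG.
\begin{enumerate}[label={\rm(\arabic*)}]
\item The following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item $G$ has a plane embedding whose outer cycle contains every vertex $v$ with $a_v\ne0$;
\item $\Fc(G,\ab)$ is unimodularly equivalent to a marked order polytope;
\item $\Fc(G,\ab)$ is affinely equivalent to a marked order polytope.
\end{enumerate}
\item $\Fc(G,\ab)$ is affinely equivalent to an order polytope if and only if $G$ has a plane embedding whose outer cycle $C$ satisfies $\ab=\lambda\sigma_C$ for a positive integer $\lambda$. It is unimodularly equivalent to an order polytope if and only if this holds with $\lambda=1$.
\end{enumerate}
\end{thm}

Sufficiency is the duality argument of \cite{MMS,LMS}. For necessity we start from the comparison of facet normals in \cite{HO}, and we also keep track of the constant terms of the facet inequalities. The converse proved in \cite{HO} is recovered by applying (1) to the blocks of $\widetilde G$.

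\begin{example}
Direct $K_{2,3}$ away from its smaller side and let $\ab=(3,3,-2,-2,-2)$. This pair is tight, and its flow polytope is a hexagon. The graph is planar, but no face contains all five vertices, so the hexagon is not affinely equivalent to a marked order polytope.
\end{example}

We turn to unit flows and forbidden minors. Let $\Ls$ consist of the networks
\[
\Fc_5,\ \FF{1a},\ \FF{1b},\ \FF{3a},\ \FF{4},\ \FF{5b},\ \Dc_2',\ \Dc_2''
\qquad\text{and}\qquad \Bc_n,\ \Cc_n,\ \Dc_n\quad(n\ge2)
\]
of Section~\ref{sec:list}, together with their reversals.

\begin{thm}\label{thm:main2}
For every network $G$, the following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\widetilde G$ is $st$-planar;
\item $\Fc(G)$ is unimodularly equivalent to an order polytope;
\item $\Fc(G)$ is combinatorially equivalent to an order polytope;
\item no member of $\Ls$ is a butterfly minor of $G$.
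\end{enumerate}
Moreover, the members of $\Ls$ are exactly the butterfly-minor-minimal networks for which these conditions fail.
\end{thm}

The equivalence of (i) and (ii) is due to \cite{MMS,HO}, and (iii) is added by a known property of $2$-level polytopes \cite{BFF}. The new assertions are (iv) and the minimality of the list. The eight sporadic networks, the family $\Dc_n$, and (up to reversal) $\Bc_2$ and $\Cc_2$ all occur in \cite{HO}. In \cite[Remark 5.7]{HO} it is noted that further examples can be built from $\Dc_n$, and a complete list is left open. Bartell--Seymour \cite{BS} studied the related problem of minimal nonplanar strong digraphs under subgraph containment. Our proof does not use their results. It adapts the contraction step in Thomassen's proof of Kuratowski's theorem \cite{Tho}.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes notation and gives the basic reductions. Theorem~\ref{thm:main1} is proved in Section~\ref{sec:netflow}. Section~\ref{sec:list} describes $\Ls$, and Section~\ref{sec:complete} shows that it is complete.

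\section{Preliminaries}\label{sec:prelim}

An affine equivalence of polytopes is an affine bijection of their affine hulls carrying one polytope onto the other. It is unimodular if it also matches the integer points of the affine hulls. Two polytopes are combinatorially equivalent if their face lattices are isomorphic.

\subsection{Flow polytopes}
For a DAG $G=(V,E)$, let $B_G$ be the incidence matrix, so that $(B_Gx)_v$ is the outflow minus the inflow at $v$. For $\ab\in\ZZ^V$, put
\[\Fc(G,\ab)=\{x\in\RR_{\ge0}^E:B_Gx=\ab\}.\]
If no coordinate vanishes identically on this polytope, its affine hull is $\{x:B_Gx=\ab\}$. If $G$ is also connected, the dimension is $|E|-|V|+1$. The next reduction is familiar from the theory of quiver polytopes; see \cite{AvS,DJ}.

\begin{lem}\label{lem:tight}
A flow polytope of positive dimension is unimodularly equivalent to a product of flow polytopes of tight pairs with $2$-connected graphs.
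\end{lem}
\begin{proof}
Delete an edge $e$ if $x_e$ vanishes on the polytope. If the inequality $x_e\ge0$ is redundant, contract $e$ and add the netflows of its ends. In both cases, forgetting $x_e$ is a unimodular equivalence. The graph stays acyclic because the polytope stays nonempty and bounded. When neither step applies, the pair is tight. It has no bridge, since the flow on a bridge is constant. Finally, $\ker B_G$ is the direct sum of the cycle spaces of the blocks. Hence the polytope is the product of the flow polytopes of the blocks, with netflows read off from any one integer flow.
\end{proof}

\subsection{Order polytopes and marked order polytopes}
The order polytope $\Oc(P)$ of a finite poset $P$ consists of the order-preserving maps $P\to[0,1]$. Let $A\subset P$ contain all minimal and maximal elements. The order-preserving extensions to $P$ of a given order-preserving map $A\to\RR$ form a \emph{marked order polytope} in $\RR^{P\setminus A}$. Call an inequality \emph{elementary} if it has the form $\xi_i\le\xi_j$, $c\le\xi_i$ or $\xi_i\le c$.

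\begin{lem}\label{lem:elementary}
Let $Q$ be a nonempty polytope defined by elementary inequalities.
\begin{enumerate}[label={\rm(\alph*)}]
\item $Q$ is affinely equivalent to a full-dimensional polytope of the same kind.
\item If $Q$ is full-dimensional, it is a marked order polytope. If, in addition, all constant lower bounds are $0$ and all constant upper bounds are $\lambda$, then $Q=\lambda\Oc(P)$ for some $P$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Substitute the values of the coordinates that are constant on $Q$, and identify coordinates that agree on $Q$. Afterwards no nontrivial inequality of the system is an equality on the whole polytope.

(b) The inequalities $\xi_i\le\xi_j$ generate a partial order $P$ on the coordinates. Since $Q$ is bounded, each minimal element has a constant lower bound and each maximal element has a constant upper bound. This proves the second claim. For the first, adjoin one marked element for each constant bound.
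\end{proof}

Thus faces of marked order polytopes are affinely equivalent to marked order polytopes. Faces of order polytopes are unimodularly equivalent to order polytopes \cite[Lemma 2.1]{HO}. Both classes are closed under products, and each factor of a product is equivalent to a face. Therefore Theorem~\ref{thm:main1}, applied to the factors in Lemma~\ref{lem:tight}, answers the same questions for every flow polytope.

\subsection{Butterfly minors and $st$-planarity}
We write $d^-(v)$ and $d^+(v)$ for indegree and outdegree, and $u\Rightarrow v$ for a pair of parallel edges. The vertices of a network other than $s,t$ are \emph{internal}. A network without idle edges is \emph{reduced}. Deleting one edge of a reduced network leaves a network. \emph{Butterfly minors} are formed by deleting edges, deleting isolated vertices and contracting idle edges.

\begin{prop}[{\cite[Theorem 1.1, Proposition 2.2, Lemma 2.4]{HO}}]\label{prop:HO}
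Let $G$ be a network. Then $\widetilde G$ is unique up to isomorphism, and $\Fc(G)$ is unimodularly equivalent to $\Fc(\widetilde G)$. Each of the conditions that $\Fc(G)$ be affinely, or unimodularly, equivalent to an order polytope holds exactly when $\widetilde G$ is $st$-planar.
\end{prop}

Call a network $G$ \emph{tame} if $\widetilde G$ is $st$-planar; directed paths are tame. Contraction preserves planarity, so every $st$-planar network is tame.

\begin{lem}[{cf.\ \cite[Corollary 2.6]{HO}}]\label{lem:face}
If a network $L$ is a butterfly minor of a network $G$, then $\Fc(L)$ is unimodularly equivalent to a face of $\Fc(G)$. In particular, if $G$ is tame, so is $L$.
\end{lem}
\begin{proof}
Let $e$ be the only edge leaving a vertex $u$ of a DAG $X$, and let $N\subset X/e$ be a network. If no edge of $N$ enters $u$ in $X$, then $N$ is a subgraph of $X$. Otherwise the edges of $N$ together with $e$ form a network in $X$ in which $e$ is idle. The other kind of idle edge is symmetric. By induction, $L$ arises from a network $N\subset G$ by contracting idle edges. Join $s$ to the source of $N$, and the sink of $N$ to $t$, by directed paths. The flows supported on the resulting subgraph form the required face. The last claim follows from Proposition~\ref{prop:HO}.
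\end{proof}

An \emph{obstruction} is a network that is minimal, under butterfly minors, among the networks that are not tame. Obstructions are reduced, and the reversal of an obstruction is an obstruction.

One operation will be used often. Let $X$ be a set of internal vertices such that every edge entering $X$ starts at the same vertex $u\notin X$. Go through $X$ in topological order, at each vertex deleting all incoming edges but one and contracting that one. We call this \emph{merging $X$ into $u$}. It gives a butterfly minor, which is reduced if the original network is. Dually, $X$ can be merged into $u$ if every edge leaving $X$ ends at $u$.

\section{Proof of Theorem~\ref{thm:main1}}\label{sec:netflow}

Let $(G,\ab)$ be as in the theorem, and put $d=|E|-|V|+1$.

\begin{prop}\label{prop:suff}
Suppose that $G$ is embedded in the plane and $\ab$ is supported on the outer cycle $C$. Then $\Fc(G,\ab)$ is unimodularly equivalent to a marked order polytope. If $\ab=\lambda\sigma_C$ with $\lambda\in\ZZ_{>0}$, it is unimodularly equivalent to $\lambda\Oc(P)$ for some poset $P$.
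\end{prop}
\begin{proof}
For a bounded face $f$, let $\partial f\in\{0,\pm1\}^E$ be its counterclockwise boundary. These $d$ vectors form a basis of the lattice $\ker B_G\cap\ZZ^E$. The entries of $\ab$ sum to zero, so there is $c\in\ZZ^E$ supported on $C$ with $B_Gc=\ab$. The map $\xi\mapsto c+\sum_f\xi_f\,\partial f$ is a unimodular parametrization of the affine hull. For $e\notin C$, the inequality $x_e\ge0$ becomes $\xi_f\le\xi_g$, where $f,g$ are the faces at $e$. For $e\in C$ on the bounded face $f$, it becomes $-c_e\le\xi_f$ if $e$ points counterclockwise, and $\xi_f\le c_e$ otherwise. When $\ab=\lambda\sigma_C$, we may take $c$ to be $\lambda$ on the clockwise edges of $C$ and $0$ elsewhere. Now apply Lemma~\ref{lem:elementary}(b).
\end{proof}

\begin{prop}\label{prop:nec}
If $\Fc(G,\ab)$ is affinely equivalent to a marked order polytope $Q$, then $G$ has a plane embedding with $\ab$ supported on the outer cycle $C$. If $Q$ is an order polytope, the embedding can be chosen so that $\ab=\lambda\sigma_C$ with $\lambda\in\ZZ_{>0}$.
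\end{prop}
\begin{proof}
By Lemma~\ref{lem:elementary}, we may assume that $Q\subset\RR^d$ is full-dimensional. The equivalence indexes its facets by $E$. With $\xi_0=0$, the inequality of the facet $e$ can be written as
\[\ell_e(\xi)=c_e+\xi_{j(e)}-\xi_{i(e)}\ge0,\]
where $i(e)\ne j(e)$, and $c_e=0$ unless $0\in\{i(e),j(e)\}$. Let $K$ be the digraph on $\{0,\dots,d\}$ with edge set $E$ in which $e$ goes from $i(e)$ to $j(e)$. It is connected because $Q$ is bounded.

The equivalence has the form $x_e=\lambda_e\ell_e(\xi)$ with all $\lambda_e>0$. Comparing linear parts, we see that scaling the coordinates by the $\lambda_e$ carries the cut space of $K$ onto $\ker B_G$. The vectors of minimal support in these spaces are the multiples of the signed bonds of $K$ and of the signed cycles of $G$, respectively. So the bonds of $K$ are the cycles of $G$. Since the nonzero entries of a signed bond or cycle are $\pm1$, the number $\lambda_e$ is constant on each cycle of $G$. Any two edges of $G$ lie on a common cycle. Hence all $\lambda_e$ equal one number $\lambda$, and $K$ has no cut vertex.

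The edges at any vertex of $K$ therefore form a bond of $K$, that is, a cycle of $G$. We get $d+1$ cycles covering each edge twice, and we argue as for Mac Lane's planarity criterion. Take a polygon for each cycle and glue the polygons along corresponding edges. The result is a closed surface, connected because $K$ is. If it has $N$ vertices, then $N\ge|V|$, and its Euler characteristic is
\[N-|E|+d+1=2+N-|V|.\]
Thus $N=|V|$, and the surface is a sphere in which $G$ is embedded. Take the cycle $C$ belonging to the vertex $0$ as the outer cycle.

Setting $\xi=0$ gives $\ab=\lambda B_Gc$. As $c$ is supported on $C$, so is $\ab$. If $Q$ is an order polytope, then $c$ is the indicator vector of the edges entering $0$ in $K$. The signed bond at $0$ is a signed cycle of $G$, so these are the edges pointing in one of the two directions around $C$. Hence $B_Gc=\sigma_C$. Since $G$ is acyclic, $\sigma_C\neq0$, and so $\lambda$ is an integer.
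\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
The two propositions give everything except the necessity of $\lambda=1$ in the last assertion. If $\lambda\ge2$, then $\lambda\Oc(P)$ contains a lattice point that is not a vertex, whereas an order polytope does not.
\end{proof}

\section{The forbidden butterfly minors}\label{sec:list}

\noindent{\bf (The sporadic networks)}:
In the table, $ij$ is an edge from $i$ to $j$, and $ij^2$ is a pair of such edges. The source is $1$ and the sink is the largest vertex. The last column gives a copy of $K_5$, or the two sides of a copy of $K_{3,3}$, in $L^+$. The first six names are those of \cite{HO}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|c}
L&\text{edges}&\dim\Fc(L)&\\ \hline
\Fc_5&12^2,13,14,23,24,25,34,35,45^2&7&K_5\\
\FF{1a}&12^2,13,14,23,25,34,36,45,46,56^2&7&135\mid246\\
\FF{1b}&12^2,14,23^2,25,34,36,45,46,56^2&7&135\mid246\\
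\FF{3a}&12^2,13,14,23,24,26,35^2,45^2,56^2&8&125\mid346\\
\FF{4}&12^2,13,14,15,23,24,25,36^2,46^2,56^2&9&126\mid345\\
\FF{5b}&12^2,13^2,15,24,26,34,36,45,46,56^2&8&146\mid235\\
\Dc_2'&12^2,13,23,24,25,34,35,46^2,56^2&7&145\mid236\\
\Dc_2''&12^2,13,23,24,25,34,35,45,46,56^2&7&145\mid236
\end{array}
\]

\medskip
\noindent{\bf (The three infinite families)}:
Let $n\ge2$. The \emph{rim} is the cycle with edges $a_i\to b_i$ and $a_i\to b_{i-1}$ for $1\le i\le n$, where $b_0=b_n$. There are two further vertices $h,h'$.
\begin{itemize}
\item $\Dc_n$ consists of the rim and the \emph{spokes} $h\Rightarrow a_i$ and $b_i\Rightarrow h'$ for all $i$. Here $(s,t)=(h,h')$.
\item $\Bc_n$ is obtained from $\Dc_n$ by adding an edge $h\to h'$ and reversing the pair $h\Rightarrow a_1$. Here $(s,t)=(a_1,h')$.
\item $\Cc_n$ is obtained from $\Bc_n$ by deleting $a_1\to b_n$ and reversing the pair $b_n\Rightarrow h'$. Here $(s,t)=(a_1,b_n)$.
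\end{itemize}
Their flow polytopes have dimensions $4n-1$, $4n$ and $4n-1$, respectively. In each case $L^+$ contains a subdivision of $K_{3,3}$ with sides $\{h,b_1,b_2\}$ and $\{h',a_1,a_2\}$. In the notation of \cite{HO}, $\Cc_2$ is $\FF{1c}$ and $\Bc_2$ is the reversal of $\FF{5a}$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.8,>=stealth,v/.style={circle,draw,inner sep=1pt,minimum size=14pt,font=\small}]
\node[v](a1)at(0,0){$a_1$};\node[v](h)at(1.5,0){$h$};
\node[v](a2)at(3,1){$a_2$};\node[v](a3)at(3,-1){$a_3$};
\node[v](b1)at(4.5,1.8){$b_1$};\node[v](b2)at(4.5,0){$b_2$};
\node[v](b3)at(4.5,-1.8){$b_3$};\node[v](k)at(6,0){$h'$};
\foreach \x/\y in {a1/h,h/a2,h/a3,b1/k,b2/k,b3/k}
{\draw[->](\x)to[bend left=10](\y);\draw[->](\x)to[bend right=10](\y);}
\foreach \x/\y in {a2/b1,a2/b2,a3/b2,a3/b3}{\draw[->](\x)--(\y);}
\draw[->](a1)to[bend left=18](b1);\draw[->](a1)to[bend right=18](b3);
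\draw[->](h)to[bend right=23](k);
\begin{scope}[xshift=8cm]
\node[v](a1)at(0,0){$a_1$};\node[v](h)at(1.5,0){$h$};
\node[v](a2)at(3,1){$a_2$};\node[v](a3)at(3,-1){$a_3$};
\node[v](b1)at(4.5,1.8){$b_1$};\node[v](b2)at(4.5,0){$b_2$};
\node[v](b3)at(7.5,0){$b_3$};\node[v](k)at(6,0){$h'$};
\foreach \x/\y in {a1/h,h/a2,h/a3,b1/k,b2/k,k/b3}
{\draw[->](\x)to[bend left=10](\y);\draw[->](\x)to[bend right=10](\y);}
\foreach \x/\y in {a2/b1,a2/b2,a3/b2}{\draw[->](\x)--(\y);}
\draw[->](a1)to[bend left=18](b1);\draw[->](a3)to[bend right=22](b3);
\draw[->](h)to[bend right=23](k);
\end{scope}
\end{tikzpicture}
\caption{The networks $\Bc_3$ (left) and $\Cc_3$ (right).}
\end{figure}

Every member of $\Ls$ is reduced and not $st$-planar, so none is tame.

\begin{lem}\label{lem:minimal}
Let $L$ be one of $\Bc_n,\Cc_n,\Dc_n,\FF{3a},\FF4,\FF{5b}$. Then $L\setminus e$ is tame for every edge $e$.
\end{lem}
\begin{proof}
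We ignore multiplicities when testing planarity. Recall that the join of $K_2$ with a path is planar.

In the three families, $L^+$ lies in the join of the edge $hh'$ with the rim. Deleting a rim edge leaves a subgraph of the join of $K_2$ with a path. The same is true if we delete a spoke and contract its partner, which has become idle. Deleting $h\to h'$ from $\Bc_n$ or $\Cc_n$ leaves a subgraph of a bipyramid.

In $\FF4$ and $\FF{5b}$, the internal vertices induce a star with three edges. Deleting one of these edges leaves a union of paths. Deleting any other edge creates an idle edge, whose contraction leaves a forest on three internal vertices, again a union of paths. In both cases the network is $st$-planar.

In $\FF{3a}$, deleting $26$ gives an $st$-planar network. By symmetry, the remaining cases are $e\in\{12,13,23,35,56\}$. Each creates an idle edge, whose contraction leaves five vertices. Two of them are nonadjacent, namely $3,4$ if $e=56$ and $4,6$ otherwise. So the result is $st$-planar.
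\end{proof}

\section{Proof of Theorem~\ref{thm:main2}}\label{sec:complete}

Until the final proof, $G$ denotes an obstruction. We show that $G\in\Ls$.

Let $N$ be a network, and let $K\subset N^+$ be a subdivision of $K_5$ or $K_{3,3}$ containing $s$ and $t$. A vertex of $K$ is a \emph{node} unless it is internal and has exactly one incoming and one outgoing edge in $K$.

\begin{lem}\label{lem:nodes}
Let $K\subset G^+$ be such a subdivision, and let $e=uv$ be an edge of $G$ outside $K$. Then $u$ is a node with $d^+(u)=2$, or $v$ is a node with $d^-(v)=2$.
\end{lem}
\begin{proof}
Otherwise no node has indegree or outdegree one in the network $N=G\setminus e$. We show that this situation survives the contraction of an idle edge $xy$. By symmetry, let $d^+(x)=1$. Then $x$ is not a node, so it is internal. Either $x\notin K$, or $xy\in K$ and $x$ has degree two in $K$. In both cases $K$ gives a subdivision in $(N/xy)^+$, with the new vertex in the role of $y$. This vertex has outdegree $d^+(y)$ and indegree at least $d^-(y)$, and no other degree changes. By induction $\widetilde N$ is not $st$-planar, contrary to the minimality of $G$.
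\end{proof}

Put $H=G\setminus\{s,t\}$, choose any sink $q$ of $H$, and put $D=G\setminus\{q,t\}$. There are at least two edges $q\to t$. The graph $D$ has at least three vertices, all reachable from $s$ within $D$. An edge from $D$ to $q$ is a \emph{red mark} at its tail, and an edge from $D$ to $t$ is a \emph{blue mark}. A vertex has the colors of its marks, so it may have both. We also declare $s$ blue, on account of the extra edge of $G^+$.

\begin{lem}\label{lem:2conn}
Either $D$ is $2$-connected, or $G$ is the reversal of $\FF{3a}$ or $\FF4$.
\end{lem}
\begin{proof}
Let $v$ be a cut vertex of $D$. Call a component of $D\setminus v$ \emph{remote} if it avoids $s$. Every edge entering a remote component starts at $v$, and by acyclicity every edge leaving it is a mark. Each component contains $s$ or a sink of $D$, and hence a colored vertex.

\smallskip
\noindent{\bf Step 1.} (There are at least three components, and each contains both colors.)
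Divide the components into two nonempty classes, with unions $X$ and $Y$. Contracting $X\cup\{v\}$ to one vertex, still called $v$, is a merge. Indeed, we merge $X$ into $v$ if $s\notin X$, and we merge $(X\cup\{v\})\setminus\{s\}$ into $s$ otherwise. By minimality, the resulting graph $G^+/X$ is planar. So is $G^+/Y$.

Suppose that $X$ contains only one color, so that its neighbors in $G^+$ are $v$ and one vertex $w\in\{q,t\}$. Then $(G^+\setminus X)+vw$ is a subgraph of $G^+/X$. Also $G^+[X\cup\{v,w\}]+vw$ is a minor of $G^+/Y$, because $Y$ has a colored vertex and $qt$ is an edge. Gluing these planar graphs along $vw$ shows that $G^+$ is planar, which is false. So every component contains both colors.

Suppose that $X$ and $Y$ are the only components. Adding the triangle $vqt$ to $G^+\setminus X$ or to $G^+\setminus Y$ gives a planar graph. In each, the triangle can be taken to bound a face, since the remaining vertices induce a connected graph. Gluing along the triangle again shows that $G^+$ is planar.

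\smallskip
\noindent{\bf Step 2.} (Passing to a butterfly minor, a remote component $X$ containing both colors can be replaced by one vertex $x$ with edges $v\Rightarrow x$, $x\to q$, $x\to t$.)
Say that a vertex \emph{sees} the colors of the vertices reachable from it in $D$, itself included. Each vertex of $X$ sees a color, and the tail of an edge sees whatever its head sees. Since $X$ is connected, some vertex of $X$ sees both colors. Let $x$ be the last such vertex in a topological order. There are directed paths through $X$ from $x$ to $q$ and from $x$ to $t$, and they share only $x$. Merge the proper ancestors of $x$ in $X$ into $v$. Keep two edges $v\to x$ and the two paths, delete the other edges meeting $X$, and contract each path to an edge. This step uses only that the network is reduced.

\smallskip
\noindent{\bf Step 3.} (Finding the minor.)
If there are three remote components, Step 2 and the pair $q\Rightarrow t$ give the reversal of $\FF4$. Otherwise there are two remote components and a component $Y$ containing $s$. Let $Y_0\subset Y$ be the set of vertices reachable from $s$ in $D\setminus v$.

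If $Y_0$ contains a red vertex, take a directed path from $s$ to $q$ through $Y_0$. Merge the internal proper ancestors of $v$ into $s$. We now have $s\Rightarrow v$, and what remains of the path can be reduced to an edge $s\to q$. With Step 2, this gives the reversal of $\FF{3a}$.

If $Y_0$ contains no red vertex, let $U$ be the set of descendants of $v$ in $Y_0$. Every edge leaving $U$ ends at $t$. Let $X$ be a component of $D[Y\setminus Y_0]$ containing a red vertex. Since $Y$ is connected, there are edges between $X$ and $Y_0$, and all of them go from $X$ to $U$. After merging $U$ into $t$, the set $X$ is a third remote component containing both colors. We again obtain the reversal of $\FF4$.

By minimality, $G$ equals the minor found.
\end{proof}

From now on, $D$ is $2$-connected. Merging $q$ into $t$ gives an $st$-planar network $G_0$. Embed $G_0^+$ with the merged vertex $t^*$ in the outer face of $D$. This face is bounded by a cycle
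\[Z=(s,z_1,\dots,z_m),\]
which contains every colored vertex. An \emph{alternation} consists of four distinct vertices of $Z$, each assigned one of its colors, such that the assigned colors alternate around $Z$. A \emph{trio} consists of three vertices that each have, and are assigned, both colors.

As in \cite{Tho}, an alternation or a trio exists. Otherwise there is only one red vertex, or all blue vertices lie on one closed arc between consecutive red vertices. In either case $t^*$ could be split into $q$ and $t$ without a crossing. In particular, $m\ge2$.

An alternation gives a subdivision $K$ of $K_{3,3}$, and a trio gives a subdivision $K$ of $K_5$. It consists of $Z$, one edge $qt$, and one mark for each assigned color, with the extra edge serving for the color blue at $s$. Call $z_i$ a \emph{peak} if both of its edges on $Z$ enter it, a \emph{valley} if both leave it, and a \emph{slope} otherwise. The number of peaks is one more than the number of valleys, and $z_1,z_m$ are not valleys.

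\begin{lem}\label{lem:structure}
For every alternation or trio $A$, with subdivision $K$, the following hold.
\begin{enumerate}[label={\rm(\alph*)}]
\item Every peak is a sink of $D$.
\item $Z$ contains all vertices of $D$, every slope lies in $A$, and $d^-(z_i)=2$ for all $i$.
\item Every mark at a vertex other than a peak lies in $K$. The peaks and $q$ have outdegree two.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $y$ be a peak. Directed paths from $s$ to its two neighbors on $Z$ yield a cycle $\Gamma\subset D$ through both edges of $Z$ at $y$, all of whose other vertices are ancestors of $y$. Since $Z$ bounds the outer face of $D$, any further edge of $D$ at $y$ lies inside $\Gamma$, while $t^*$ lies outside. A directed path from $y$ to $t^*$ starting with such an edge would return to $\Gamma$, contradicting acyclicity.

(b) The nodes of $K$ in $D$ are $s$, the peaks, the valleys and the members of $A$. Each of them that is not a peak has at least two outgoing edges of $G$ in $K$. By (a) and Lemma~\ref{lem:nodes}, every edge of $D$ outside $Z$ therefore ends at a node of indegree two. So no such edge ends at a peak. Every other vertex of $D\setminus s$ receives such an edge, because its indegree is at least two. Hence it is a node of indegree two.

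(c) Both $q$ and $t$ receive at least two edges of $G$ in $K$. By Lemma~\ref{lem:nodes}, an edge outside $K$ ending at $q$ or $t$ starts at a node of outdegree two. This node must be a peak or $q$. Since a peak or $q$ has at most two outgoing edges in $K$, its outdegree cannot exceed two.
\end{proof}

In particular, all peaks and slopes are colored.

\begin{lem}[The small cases]\label{lem:small}
If there is no alternation, or if $m\le3$, then $G\in\Ls$.
\end{lem}
\begin{proof}
Suppose first that there is no alternation. A trio and any further colored vertex would give one. So the trio contains $s$ and all peaks and slopes, and there is at most one valley. If there is none, Lemma~\ref{lem:structure} gives $G=\Fc_5$. Otherwise $m=3$, the valley is $z_2$, and $s\Rightarrow z_2$. Deleting $sz_3$ and contracting $z_2z_3$ then gives $\Fc_5$, contrary to minimality.

Now let $m=3$, with an alternation on $s,z_1,z_2,z_3$. Its marks are
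\[\text{(I)}\quad z_1\to q,\ z_2\to t,\ z_3\to q,\qquad\text{or}\qquad
\text{(II)}\quad s\to q,\ z_1\to t,\ z_2\to q,\ z_3\to t.\]
By Lemma~\ref{lem:structure}, $G$ consists of $Z$, these marks, the pair $q\Rightarrow t$, a second mark at each peak, and edges from non-peaks raising each $d^-(z_i)$ to two. Up to reflection of $Z$, acyclicity leaves three shapes.
\begin{itemize}
\item[($\alpha$)] $z_1\to z_2\leftarrow z_3$, with $s\Rightarrow z_1$, a second edge $u\to z_3$, and a second mark $z_2\to w$.
\item[($\beta$)] $z_1\to z_2\to z_3$, with $s\Rightarrow z_1$, a second edge $u\to z_2$, and a second mark $z_3\to w$.
\item[($\gamma$)] $z_1\leftarrow z_2\to z_3$, with $s\Rightarrow z_2$ and second marks at $z_1$ and $z_3$.
\end{itemize}
Here $u\in\{s,z_1\}$ and $w\in\{q,t\}$. The first two shapes give the following networks, where $\rev$ denotes reversal.
\[
\renewcommand{\arraystretch}{1.25}
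\begin{array}{c|cccc}
(u,w)&(s,t)&(z_1,t)&(s,q)&(z_1,q)\\ \hline
\alpha,\ \mathrm{I}&\Dc_2&\Dc_2'&\rev\Dc_2'&\Dc_2''\\
\alpha,\ \mathrm{II}&\FF{5b}&*&\rev\Bc_2&*\\
\beta,\ \mathrm{I}&\FF{1a}&\FF{1b}&\rev\FF{1b}&\Cc_2\\
\beta,\ \mathrm{II}&\rev\FF{5b}&\Bc_2&\dagger&\dagger
\end{array}
\]
In the cases $*$, delete the second mark at $z_2$ and contract $z_2q$. In the cases $\dagger$, delete the second edge into $z_2$ and contract $z_1z_2$. The result is $\Fc_5$, so these cases do not occur.

In shape ($\gamma$), if each peak has only one color, then $G$ is $\FF{3a}$ in type (I) and $\FF4$ in type (II). Otherwise, say $z_1$ has both colors. Delete the second mark at $z_3$ and contract the first. The result is $\Fc_5$, with an additional edge $st$ in type (II). This contradicts minimality.
\end{proof}

For the remaining cases, assume that $m\ge4$ and that an alternation exists. Call a vertex \emph{fixed} if it belongs to every alternation. By Lemma~\ref{lem:structure}, every non-peak with a mark is fixed. This includes all slopes, and it includes $s$ if $s$ is red.

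We use the following \emph{exchange rule}. Let $y$ be a vertex of color $c$ outside an alternation. Of the two members between which $y$ lies on $Z$, one is assigned the color $c$, and replacing that member by $y$ gives another alternation. Thus every colored vertex lies in some alternation. In particular, if four vertices are fixed, no other vertex is colored.

\begin{lem}\label{lem:fixed}
\leavevmode
\begin{enumerate}[label={\rm(\alph*)}]
\item If $z_1$ is a source of $H$, then $s$ is fixed.
\item If the two neighbors on $Z$ of a peak $y$ are adjacent in $D$, then $y$ and both neighbors are fixed.
\item If $s$ is fixed and there are at least two slopes, then there are exactly two slopes and at least two peaks. Moreover, no slope lies between two peaks on the path $Z\setminus s$, and all marks at peaks have the same color.
\end{enumerate}
\end{lem}
\begin{proof}
(a) An alternation avoiding $s$ would survive merging $z_1$ into $s$. This would give a smaller reduced network that is not $st$-planar.

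(b) Suppose that an alternation $A$ misses one of the three vertices. Choose a mark at $y$, of the assigned color if $y\in A$. Delete the other mark and contract the chosen one. Both neighbors of $y$ acquire its color. The cycle formed by $Z\setminus y$ and the edge between the neighbors carries an alternation: take $A$ if $y\notin A$, and otherwise replace $y$ by a neighbor outside $A$. The degrees in $D\setminus y$ are unchanged, and $q$ still has two incoming and two outgoing edges. So the new network is reduced and not $st$-planar, a contradiction.

(c) A third slope would give four fixed vertices, none of them a peak, although peaks are colored. So $m=2k+1$, where $k$ is the number of peaks, and $k\ge2$. Each peak $y$ forms an alternation with $s$ and the two slopes. Another peak $y'$ can only be exchanged for $y$. Hence no slope lies between them, and every color of $y'$ is the color assigned to $y$. As $y$ and $y'$ are arbitrary, the claim follows.
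\end{proof}

Since $G$ now has at least seven vertices, Lemmas~\ref{lem:2conn} and \ref{lem:structure}(b) also apply to its reversal, with any choice of sink. They show that
\begin{equation}\label{eq:out}
\text{for every source $h$ of $H$, each internal vertex other than $h$ has outdegree two.}
\end{equation}
A valley has two outgoing edges on $Z$, and a slope has one such edge and a mark. So, for every source $h$ of $H$,
\begin{equation}\label{eq:chords}
\text{edges of $D$ outside $Z$ start at $s$ or $h$, and valleys other than $h$ are uncolored.}
\end{equation}

\begin{lem}[Several sources]\label{lem:several}
If $H$ has at least two sources, then $G$ is $\Dc_n$ or the reversal of $\Bc_n$ for some $n\ge3$.
\end{lem}
\begin{proof}
Apply \eqref{eq:chords} to two different sources. All valleys are uncolored, and all edges of $D$ outside $Z$ start at $s$. In particular, every slope and every valley is adjacent to $s$.

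Suppose that $z_1$ is a peak. By Lemma~\ref{lem:fixed}(b), the vertices $s,z_1,z_2$ are fixed. If $z_m$ were a peak, then $z_{m-1}$ and $z_m$ would be fixed as well, giving five fixed vertices. So $z_m$ is a slope and is a fourth fixed vertex. But $z_m\to z_{m-1}$, so $z_{m-1}$ is not a valley and is a fifth colored vertex. This is impossible.

Hence $z_1$, and likewise $z_m$, is a slope and a source of $H$. By Lemma~\ref{lem:fixed}(a) and (c), we have $m=2n-1$ with $n\ge3$, the peaks are $z_2,z_4,\dots,z_{m-1}$, and their marks all have one color. Also $s\Rightarrow z_i$ for every odd $i$. The remaining marks are determined by the alternation $(s,z_1,z_2,z_m)$ and Lemma~\ref{lem:structure}(c). If the peaks are blue, these marks are $z_1\to q$ and $z_m\to q$, and $G=\Dc_n$. If the peaks are red, they are $z_1\to t$, $z_m\to t$ and $s\to q$, and $G$ is the reversal of $\Bc_n$.
\end{proof}

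\begin{lem}[One source and one sink]\label{lem:one}
If $H$ has exactly one source $h$ and exactly one sink, then $G=\Cc_n$ for some $n\ge3$.
\end{lem}
\begin{proof}
No peak is a sink of $H$, so every peak is red. A valley other than $h$ is not a source of $H$, so by \eqref{eq:chords} it receives an edge from $h$. Both edges entering $h$ start at $s$, so $h$ is not a peak. Note also that chords of $Z$ do not cross, since they all lie inside $Z$.

\smallskip
\noindent{\bf Case 1.} ($h=z_j$ is a valley.)
Put $X=\{z_1,\dots,z_{j-1}\}$ and $Y=\{z_{j+1},\dots,z_m\}$. Each contains a peak, and the chord $sh$ excludes edges between them. Take an alternation $A=(s,x,y,z)$ containing $s$, listed in order along $Z$.

Suppose that $y\in X$. Delete the edges from $s$ to $Y$. Every vertex of $Y$ keeps an incoming edge, and we can merge $Y$ into $h$. The resulting network is reduced. Its cycle $(s,z_1,\dots,z_j)$ carries the alternation $A$, with $h$ in place of $z$ if $z\in Y$. This contradicts minimality. Similarly $y\notin Y$. Thus $y=h$, the vertex $h$ is fixed, and $A\cap X=\{x\}$.

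Since $m\ge4$, we may assume that $|X|\ge2$. One of $z_1,z_{j-1}$ differs from $x$. It is neither a valley nor fixed, so it is a peak and hence red. If $x$ were assigned blue, then $s$ and $h$ would be red and fixed, and yet this peak could replace one of them. So $x$ is assigned red and can be replaced. Therefore $X$ contains no fixed vertex, and in particular no slope. Then $z_{j-1}$ is a peak and $z_{j-2}$ is a valley, which is adjacent to $h$. By Lemma~\ref{lem:fixed}(b), $z_{j-1}$ is fixed. So this case does not occur.

\smallskip
\noindent{\bf Case 2.} ($h$ is a slope.)
Then $h$ is next to $s$ on $Z$, say $h=z_1$, and $s$ is fixed by Lemma~\ref{lem:fixed}(a). It cannot happen that $z_2$ is a peak and $z_3$ is a valley. Indeed, $z_3$ would be adjacent to $h$, hence fixed by Lemma~\ref{lem:fixed}(b), but it would be uncolored. So there is a second slope. By Lemma~\ref{lem:fixed}(c), it is $z_2$ or $z_m$, and the same observation excludes $z_m$.

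Thus $m=2n-1$ with $n\ge3$, the slopes are $z_1,z_2$, and the peaks are $z_3,z_5,\dots,z_m$. Each peak has two red marks. The alternation $(s,h,z_2,z_3)$ shows that the only other marks are $h\to q$ and $z_2\to t$.

The valley $z_{m-1}$ is uncolored, so by Lemma~\ref{lem:fixed}(b) it is not adjacent to $s$. Hence $h\Rightarrow z_{m-1}$. An edge $s\to z_i$ with $2\le i\le m-2$ would cross this chord. By \eqref{eq:chords}, we therefore have $h\Rightarrow z_i$ for every even $i$. This is $\Cc_n$, with $h'=q$ and rim $(s,z_m,z_{m-1},\dots,z_2,t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Conditions (i) and (ii) are equivalent by Proposition~\ref{prop:HO}, and (ii) implies (iii). For (iii) $\Rightarrow$ (i) we recall the standard argument for $2$-level polytopes; see \cite{BFF}. In both $\Fc(G)$ and $\Oc(P)$, each facet is the zero set of an affine function taking only the values $0$ and $1$ on vertices. Together these functions embed the polytope affinely, and the image depends only on the vertex--facet incidences. So combinatorial equivalence implies affine equivalence, and Proposition~\ref{prop:HO} applies.

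Lemma~\ref{lem:face} gives (i) $\Rightarrow$ (iv). For the converse, a network that is not tame has an obstruction as a butterfly minor, so it suffices to see that every obstruction lies in $\Ls$. Those with at most six vertices are covered by Lemmas~\ref{lem:2conn} and \ref{lem:small}. For a larger one, after reversal if necessary, $H$ has either at least two sources, or exactly one source and one sink. These cases are Lemmas~\ref{lem:several} and \ref{lem:one}.

Finally, let $L\in\Ls$. Since $L$ is reduced, every proper butterfly minor of $L$ is a butterfly minor of some $L\setminus e$. By Lemma~\ref{lem:face}, it is enough to show that each $L\setminus e$ is tame. Lemma~\ref{lem:minimal} covers all cases with $\dim\Fc(L)>7$. If $\dim\Fc(L)=7$, then $\dim\Fc(L\setminus e)=6$. Every member of $\Ls$ has a flow polytope of dimension at least $7$, so $L\setminus e$ satisfies (iv) and is tame. Hence $L$ is an obstruction.
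\end{proof}

\begin{rmk}
Since all members of $\Ls$ are minimal, no finite list of networks can replace $\Ls$ in Theorem~\ref{thm:main2}. Condition (iii) is special to unit flows and cannot be added to Theorem~\ref{thm:main1}(2). For example, the DAG with edges $12,13,23^2$ and netflow $(1,1,-2)$ has a trapezoid as its flow polytope. This is combinatorially a square, but it is not affinely equivalent to an order polytope.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{AvS} K. Altmann and D. van Straten, Smoothing of quiver varieties, \emph{Manuscripta Math.} \textbf{129} (2009), 211--230.
\bibitem{ABS} F. Ardila, T. Bliem and D. Salazar, Gelfand--Tsetlin polytopes and Feigin--Fourier--Littelmann--Vinberg polytopes as marked poset polytopes, \emph{J. Combin. Theory Ser. A} \textbf{118} (2011), 2454--2462.
\bibitem{BS} S. Bartell and P. Seymour, The minimal nonplanar strong digraphs, arXiv:2503.06718.
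\bibitem{Ber} J. Berggren, Framing triangulations for arbitrary integer flow polytopes, arXiv:2605.24328.
\bibitem{BFF} A. Bohn, Y. Faenza, S. Fiorini, V. Fisikopoulos, M. Macchia and K. Pashkovich, Enumeration of $2$-level polytopes, arXiv:1703.01943.
\bibitem{DJ} M. Domokos and D. Jo\'o, Low dimensional flow polytopes and their toric ideals, arXiv:2105.04004.
\bibitem{HO} A. Higashitani and H. Ohsugi, A matroidal criterion for flow polytopes to be order polytopes, arXiv:2607.25426.
\bibitem{LMS} R. I. Liu, K. M\'esz\'aros and A. St.~Dizier, Gelfand--Tsetlin polytopes: a story of flow and order polytopes, arXiv:1903.08275.
\bibitem{MMS} K. M\'esz\'aros, A. H. Morales and J. Striker, On flow polytopes, order polytopes, and certain faces of the alternating sign matrix polytope, \emph{Discrete Comput. Geom.} \textbf{62} (2019), 128--163.
\bibitem{RW} K. Rietsch and L. Williams, Root polytopes, flow polytopes, and order polytopes, arXiv:2406.15803.
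\bibitem{Sta} R. P. Stanley, Two poset polytopes, \emph{Discrete Comput. Geom.} \textbf{1} (1986), 9--23.
\bibitem{Tho} C. Thomassen, Kuratowski's theorem, \emph{J. Graph Theory} \textbf{5} (1981), 225--241.
\end{thebibliography}

\end{document}
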